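\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Nev}{\mathcal{N}^p_\omega}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zero divisors of arbitrary growth in the ball]
{The theorems of Henkin--Skoda and Miles for arbitrary growth in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

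\subjclass[2020]{32A22, 32A60, 30D35, 30H15}

\begin{abstract}
By the Henkin--Skoda theorem, a divisor $X$ in the unit ball of $\C^n$ with bounded counting function $N(r,X)$ is the zero divisor of a function with bounded Nevanlinna characteristic. We consider divisors of unrestricted growth. For each $\eta>0$, we prove that every $X$ is contained in the zero divisor of a holomorphic function $g$ such that
$$
T(r,g)\le C(n,\eta)\,N(r,X)+O(1),\quad r\notin E,
$$
where $|E\cap(r,1)|\le\eta(1-r)$ for all $r$. Hence every meromorphic function $f$ in the ball is a quotient of two holomorphic functions whose characteristics are at most $C(n,\eta)T(r,f)+O(1)$ outside such a set. The bound $\eta(1-r)$ cannot be replaced by $o(1-r)$.

We also prove, for a radial weight $\om$ and $0<p<\infty$, that the condition $\int_0^1N(r,X)^p\om(r)\,dr<\infty$ describes the zero divisors of the functions with $\int_0^1T(r,f)^p\om(r)\,dr<\infty$ if and only if $\int_r^1\om\le C\int_{(1+r)/2}^1\om$ for all $r$.
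\end{abstract}

\maketitle

\section{Introduction}

Let $\B_R=\{z\in\C^n:|z|<R\}$, $n\ge1$, and $\B=\B_1$. We write $\Hol(\B_R)$ for the holomorphic functions in $\B_R$, $\sigma$ for the normalized surface measure on $\Sp=\partial\B$, and
$$
I(r,u)=\int_\Sp u(r\zeta)\,d\sigma(\zeta)
$$
for the spherical means of a function $u$. Every effective divisor $X$ in $\B$ is the zero divisor $Z(f)$ of some $f\in\Hol(\B)$. We adopt the customary normalization that prescribed divisors avoid the origin and that meromorphic functions are holomorphic there. The counting function of $X$ is
$$
N(r,X)=I(r,\log|f|),\quad\text{where } Z(f)=X,\ f(0)=1.
$$
It is continuous and nondecreasing, and it does not depend on $f$. The Nevanlinna characteristic of a meromorphic function $f$ with pole divisor $X_f$ is the nondecreasing function
$$
T(r,f)=I(r,\log^+|f|)+N(r,X_f).
$$

If $g$ is holomorphic, $g(0)=1$ and $Z(g)\ge X$, then $N(r,X)\le T(r,g)$. It is a classical problem to reverse this inequality by a good choice of $g$. A solution for $X=X_f$ represents $f$ as a quotient of holomorphic functions which grow no faster than $f$, because $fg$ is holomorphic and
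\begin{equation}\label{eq:quot}
T(r,fg)\le T(r,f)+T(r,g).
\end{equation}

In the whole space the problem has been solved for every rate of growth, up to a dilation of the radius. Completing the work of Rubel and Taylor \cite{RT}, Miles \cite{Miles} proved that each meromorphic function in $\C$ is a quotient $h/g$ of entire functions with $T(r,g)+T(r,h)\le AT(Br,f)+O(1)$, where $A$ and $B$ are constants. After partial results of Stoll, Kujala and Skoda, this was extended to $\C^n$ by Khabibullin; see the survey \cite{KhSurvey}.

Less is known in the ball. Bounded growth is covered by Nevanlinna's theorem when $n=1$, and by the theorem of Henkin \cite{Henkin} and Skoda \cite{Skoda} when $n\ge2$. Dautov and Henkin \cite{DH} dealt with the classes defined by powers of $1-r$. In the disc these classes go back to Nevanlinna and Djrbashian, and Shamoyan \cite{Sham} treated regularly varying weights; see also \cite{CS}. For unrestricted growth in the disc, there are Khabibullin's estimates of the maximum modulus \cite{KhDisc} and a version of Miles's theorem in the thesis of Beck \cite{Beck}, which we know only at second hand. To the best of our knowledge, the bounds for $T(r,g)$ obtained in this way lose a power of $(1-r)^{-1}$, and the analogue of Miles's theorem in the ball, with a constant factor, has remained open.

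Our main result provides this analogue. In fact, it compares the two characteristics at the same radius.

\begin{theorem}\label{th:main}
Let $0<\eta<1$. There is a constant $C=C(n,\eta)$ with the following properties.
\begin{itemize}
\item[(i)] For each divisor $X$ in $\B$ there are $g\in\Hol(\B)$, with $g(0)=1$ and $Z(g)\ge X$, and an open set $E\subset(0,1)$ such that
\begin{equation}\label{eq:E}
|E\cap(r,1)|\le\eta(1-r),\quad 0\le r<1,
\end{equation}
and
$$
T(r,g)\le C\,N(r,X)+O(1),\quad r\in(0,1)\setminus E.
$$
\item[(ii)] Each meromorphic function $f$ in $\B$ can be written as $f=h/g$ with $g,h\in\Hol(\B)$ and
$$
T(r,g)+T(r,h)\le C\,T(r,f)+O(1),\quad r\in(0,1)\setminus E,
$$
for some open set $E$ satisfying \eqref{eq:E}.
\end{itemize}
Both statements become false if \eqref{eq:E} is replaced by $|E\cap(r,1)|=o(1-r)$, even if $C$ is allowed to depend on $X$ or $f$.
\end{theorem}

An open set satisfying \eqref{eq:E} contains no interval $[r,r+\eta(1-r)]$. So (ii) implies
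\begin{equation}\label{eq:miles}
T(r,g)+T(r,h)\le C\,T\big(r+\eta(1-r),f\big)+O(1),\quad 0<r<1,
\end{equation}
which is Miles's theorem for the ball. No regularity of $T(r,f)$ is assumed. Since there is no term $\log\frac1{1-r}$, the estimate is also meaningful for arbitrarily slow growth.

The function $g$ may have zeros outside $X$, and our second purpose is to decide when these can be avoided. A radial weight is a function $0\le\om\in L^1(0,1)$ such that $\omg(r)=\int_r^1\om(t)\,dt>0$ for all $r<1$. As in \cite{PR}, we write $\om\in\DD$ if $\omg(r)\le C\,\omg(\frac{1+r}2)$ for some $C$ and all $0\le r<1$. For $0<p<\infty$, let $\Nev$ be the class of $f\in\Hol(\B)$ such that
\begin{equation}\label{eq:T}
\int_0^1T(r,f)^p\,\om(r)\,dr<\infty.
\end{equation}
Every zero divisor of this class satisfies the Jensen condition
\begin{equation}\label{eq:J}
\int_0^1N(r,X)^p\,\om(r)\,dr<\infty.
\end{equation}
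The converse is the content of \cite{DH} for $p=1$ and power weights, and of \cite{Sham} for $n=1$ and regularly varying weights. We determine all the weights for which it holds.

\begin{theorem}\label{th:doubling}
Let $\om$ be a radial weight and $0<p<\infty$. The following statements are equivalent:
\begin{itemize}
\item[(i)] Every divisor satisfying \eqref{eq:J} is the zero divisor of a function in $\Nev$;
\item[(ii)] Every meromorphic function satisfying \eqref{eq:T} is a quotient of two locally relatively prime functions in $\Nev$;
\item[(iii)] $\om\in\DD$.
\end{itemize}
\end{theorem}

Weights such as $\exp(-(1-r)^{-\alpha})$, $\alpha>0$, are not in $\DD$, and for them the dilation in \eqref{eq:miles} changes the class. Nevertheless, nothing is lost once extra zeros are allowed.

\begin{theorem}\label{th:rapid}
Let $0<p<\infty$ and let $\om$ be a radial weight such that $\log\omg$ is concave near $1$. Then every divisor satisfying \eqref{eq:J} is contained in the zero divisor of some $g\in\Nev$ with $g(0)=1$, and every meromorphic function satisfying \eqref{eq:T} is a quotient of two functions in $\Nev$.
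\end{theorem}

All our constructions follow the scheme of Weierstrass and Mittag-Leffler. The Henkin--Skoda theorem gives functions $f_j$ with divisor $X$ in a sequence of balls $\B_{R_j}$, and we have to approximate each quotient $f_j/f_{j+1}=e^{h_j}$ by a function in $\Hol(\B)$ with controlled characteristic. In Theorem~\ref{th:doubling} this function must be free of zeros, and we obtain it from a smooth truncation of the Taylor series of $h_j$. Such truncations originate with de la Vall\'ee Poussin; see \cite{JP} for their use in Hardy spaces and \cite{PdlR} for their use at scales fitted to a doubling weight. The necessity of $\om\in\DD$ rests on the Fourier series method of \cite{RT}.

For fast or irregular growth we introduce new zeros, as Miles did in the plane. The main step is Proposition~\ref{pr:runge}, a multiplicative Runge theorem with bounds for the characteristic. As in Skoda's work in $\C^n$ \cite{Skoda72}, the tool is H\"ormander's $L^2$-estimate. The point is to find a plurisubharmonic weight whose spherical means, rather than its maximum, are under control. We build it in Lemma~\ref{le:psh} by reflecting the Poisson--Szeg\H{o} kernel across the sphere.

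Throughout, $a\lesssim b$ and $b\gtrsim a$ mean that $a\le Cb$ with a constant $C$ independent of the variables involved. In Lemmas~\ref{le:psh}--\ref{le:trunc} and Propositions~\ref{pr:runge} and~\ref{pr:glue}, these constants depend only on $n$.

\section{Preliminary results}

\subsection{Local solutions}
We use the Henkin--Skoda theorem in its quantitative form; see \cite{Henkin,Skoda} and \cite[Chapter~17]{Rudin}. For $n=1$ one may take a Blaschke product divided by its value at the origin.

\begin{lettertheorem}\label{th:HS}
There is $C_0=C_0(n)\ge1$ such that every divisor $X$ in $\B$ with bounded counting function is the zero divisor of some $f\in\Hol(\B)$ with $f(0)=1$ and
$$
\sup_{r<1}I\big(r,\big|\log|f|\big|\big)\le C_0\sup_{r<1}N(r,X).
$$
\end{lettertheorem}

Let $X$ be any divisor in $\B$, and let $R_0<R_1<\cdots$ tend to $1$. After a dilation, Theorem~\ref{th:HS} gives $f_j\in\Hol(\B_{R_j})$ with divisor $X$ in $\B_{R_j}$ and $f_j(0)=1$. Write $f_j=f_{j+1}e^{h_j}$ with $h_j\in\Hol(\B_{R_j})$ and $h_j(0)=0$. Then, for $r<R_j$,
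\begin{equation}\label{eq:local}
T(r,f_j)\le C_0N(R_j,X),\qquad I(r,|\re h_j|)\le2C_0N(R_{j+1},X).
\end{equation}

The radii will often be chosen by means of a weight. If $k>1$ and $\omg(R_j)=k^{-j}\omg(R_0)$, then for each nondecreasing $F:[0,1)\to[0,\infty)$
\begin{equation}\label{eq:discrete}
\int_0^1F(r)^p\om(r)\,dr<\infty\iff\sum_{j=0}^\infty k^{-j}F(R_j)^p<\infty.
\end{equation}

\subsection{Plurisubharmonic weights}
For $\xi\in\C^n$ we write
$$
\partial_\xi u=\sum_j\xi_j\frac{\partial u}{\partial z_j},\qquad
\bar\partial_\xi u=\sum_j\bar\xi_j\frac{\partial u}{\partial\bar z_j},\qquad
L_\xi u=\partial_\xi\bar\partial_\xi u.
$$
We need the following form of H\"ormander's theorem \cite{Hor,Dem}.

\begin{lettertheorem}\label{th:Hor}
Let $\varphi\in C^2(\C^n)$ be strictly plurisubharmonic, and let $\alpha=\sum\alpha_j\,d\bar z_j$ be a smooth $\bar\partial$-closed form. Suppose that $H\ge0$ is bounded and measurable, and that $|\sum\bar\alpha_j\xi_j|^2\le H\,L_\xi\varphi$ for all $\xi$. Then in each ball $\Omega$ there is a smooth solution of $\bar\partial U=\alpha$ with
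$$
\int_\Omega|U|^2e^{-\varphi}\,dV\le\int_\Omega He^{-\varphi}\,dV.
$$
\end{lettertheorem}

Recall that the Poisson--Szeg\H{o} kernel $P(z,\zeta)=(1-|z|^2)^n|1-\langle z,\zeta\rangle|^{-2n}$ reproduces pluriharmonic functions, and that a plurisubharmonic function continuous on $\overline\B$ is majorized by its Poisson--Szeg\H{o} integral \cite{Rudin}. Put $s=s(z)=|z|^2-1$. For $|z|>1$ and $\zeta\in\Sp$, define
$$
A=|z|^2-\langle z,\zeta\rangle,\qquad Q(z,\zeta)=\frac{s^n}{|A|^{2n}},\qquad
\|\xi\|_z^2=\frac{|\xi|^2}{s}+\frac{|\langle\xi,z\rangle|^2}{s^2}.
$$
Since $Q(z,\zeta)=|z|^{-2n}P(z/|z|^2,\zeta)$, we have
\begin{equation}\label{eq:Qmean}
\int_\Sp Q(z,\zeta)\,d\sigma(\zeta)=|z|^{-2n},\qquad I(t,Q(\cdot,\zeta))=t^{-2n},\quad t>1.
\end{equation}
From now on $K=12n^2$.

\begin{lemma}\label{le:psh}
For $0\le u\in L^1(\Sp)$, let
$$
\Psi_u(z)=s^K\int_\Sp Q(z,\zeta)u(\zeta)\,d\sigma(\zeta),\quad|z|>1,
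$$
and $\Psi_u=0$ on $\overline\B$. Then $\Psi_u\in C^2(\C^n)$ and
$$
L_\xi\Psi_u(z)\ge\Psi_u(z)\|\xi\|_z^2,\quad|z|>1,\ \xi\in\C^n.
$$
\end{lemma}

\begin{proof}
We have $2\re A=|z-\zeta|^2+s$, and therefore
\begin{equation}\label{eq:A}
|A|\ge\frac s2,\qquad|A|\ge\sqrt s\,|z-\zeta|.
\end{equation}
Let $m=K+n$ and $\psi=s^m|A|^{-2n}$. By \eqref{eq:A}, the derivatives of $\psi$ of order at most two are $O(s^{K-n-2})$ as $s\to0^+$, uniformly in $\zeta$. Hence $\Psi_u\in C^2(\C^n)$, and it suffices to prove the inequality for $\psi$.

Put $a=|\xi|/\sqrt s$ and $b=|\langle\xi,z\rangle|/s$. Then $|\partial_\xi\log s|=b$ and $L_\xi\log s=a^2-b^2$. Moreover,
$$
\partial_\xi A=\langle\xi,z-\zeta\rangle,\qquad\bar\partial_\xi A=\langle z,\xi\rangle,\qquad L_\xi A=|\xi|^2.
$$
By \eqref{eq:A}, the moduli of these three quantities are at most $a|A|$, $2b|A|$ and $2a^2|A|$. It follows that
$$
\big|\partial_\xi\log|A|^2\big|\le a+2b,\qquad\big|L_\xi\log|A|^2\big|\le4a^2+4ab.
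$$
Using $|x+y|^2\ge\frac12|x|^2-|y|^2$, we obtain
\begin{align*}
\frac{L_\xi\psi}{\psi}&=L_\xi\log\psi+|\partial_\xi\log\psi|^2\\
&\ge m(a^2-b^2)-n(4a^2+4ab)+\frac{m^2}2b^2-n^2(a+2b)^2\\
&\ge(m-11n^2)(a^2+b^2)\ge\|\xi\|_z^2.\qedhere
\end{align*}
\end{proof}

\subsection{Divisors formed by parallel hyperplanes}
Let $H_a=\{z_1=a\}$. Our counterexamples have the form
\begin{equation}\label{eq:hyper}
X=\sum_{i=1}^\infty\nu_iH_{a_i},\qquad\nu_i\in\N,\quad\tfrac12\le a_1<a_2<\cdots,\quad a_i\to1.
\end{equation}

\begin{lemma}\label{le:hyper}
Let $X$ be given by \eqref{eq:hyper}.
\begin{itemize}
\item[(i)] $N(r,X)\lesssim\sum_i\nu_i\big(\log^+\frac r{a_i}\big)^n$.
\item[(ii)] There is a meromorphic function $f$ in $\B$ with $X_f=X$ and $T(r,f)\le N(r,X)+1$.
\item[(iii)] Let $g\in\Hol(\B)$, $Z(g)=X$, $g(0)=1$ and $i,m\in\N$. Then the inequality
$$
T(r,g)\gtrsim\frac{\nu_i}{m^n}\Big(\frac r{a_i}\Big)^m
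$$
holds either for all $0<r\le a_i$ or for all $a_ie^{1/m}\le r<1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the identity $\sigma(|\zeta_1|>t)=(1-t^2)^{n-1}$, $0\le t<1$. Jensen's formula on complex lines gives
$$
N(r,H_a)=\int_\Sp\log^+\frac{r|\zeta_1|}a\,d\sigma(\zeta)\le2^{n-1}\Big(\log^+\frac ra\Big)^n,
$$
which proves (i).

For (ii), take $f=\sum_i\e_i(z_1-a_i)^{-\nu_i}$. If the numbers $\e_i>0$ are small enough, then $f$ is meromorphic and $X_f=X$. The spherical means of $|z_1-a|^{-1/2}$ are bounded uniformly for $a\ge\frac12$, and $\log(1+x)\le2\nu x^{1/(2\nu)}$ for $\nu\in\N$. Hence
$$
I(r,\log^+|f|)\le\sum_iI\big(r,\log(1+\e_i|z_1-a_i|^{-\nu_i})\big)\lesssim\sum_i\nu_i\e_i^{1/(2\nu_i)},
$$
and the last sum can be made arbitrarily small.

To prove (iii), consider
$$
\gamma(r,u)=r^{-m}\re\int_\Sp u(r\zeta)\,\bar\zeta_1^{\,m}\,d\sigma(\zeta).
$$
This is constant in $r$ when $u$ is pluriharmonic. The $m$-th Fourier coefficient of $\log|1-ce^{i\theta}|$ equals $-c^m/(2m)$ if $|c|\le1$, and $-\bar c^{\,-m}/(2m)$ otherwise. Integration by slices therefore gives
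$$
\gamma\big(r,\log|1-z_1/a|\big)=-\frac1{2ma^m}\int_\Sp\min\Big\{|\zeta_1|,\frac ar\Big\}^{2m}d\sigma(\zeta).
$$
This function is nondecreasing, and its increment over $[a,ae^{1/m}]$ is at least
$$
\frac{e^{-1}-e^{-2}}{2ma^m}\,\sigma\big(|\zeta_1|^{2m}>e^{-1}\big)\gtrsim m^{-n}a^{-m}.
$$
In each ball $\B_t$, $t<1$, the function $\log|g|$ differs from $\sum_{a_l<t}\nu_l\log|1-z_1/a_l|$ by a pluriharmonic function. So $\gamma(r)=\gamma(r,\log|g|)$ is nondecreasing. We may assume that $a_ie^{1/m}<1$, and then $\gamma(a_ie^{1/m})-\gamma(a_i)\gtrsim\nu_im^{-n}a_i^{-m}$. Consequently $|\gamma|\gtrsim\nu_im^{-n}a_i^{-m}$ throughout one of the two ranges in (iii). It remains to note that $r^m|\gamma(r)|\le I(r,|\log|g||)\le2T(r,g)$.
\end{proof}

\section{Proof of Theorem~\ref{th:doubling}}

We start with the truncation that will serve as a convergence factor.

\begin{lemma}\label{le:trunc}
Let $\frac12\le R<1$, $h\in\Hol(\B_R)$, and suppose that $I(t,|\re h|)\le\Lambda$ for $t<R$. Then there is a polynomial $V$ such that $V(0)=h(0)$,
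\begin{equation}\label{eq:tr1}
I(r,|\re V|)\lesssim\Lambda,\quad0<r\le1,
\end{equation}
and
\begin{equation}\label{eq:tr2}
I(r,|\re(h-V)|)\lesssim\Lambda\exp\Big(-\frac{1-r}{4(1-R)}\Big),\quad0<r\le1-2(1-R).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\sum_{l\ge0}h_{[l]}$ be the homogeneous expansion of $h$, and let $m=\lceil(1-R)^{-1}\rceil$. Suppose that $\Phi\in L^1(\R)$ is real, even and continuous, and that $\Phi''$ is a finite measure. Then its Fourier transform $\mathcal F\Phi$ is real and $|\mathcal F\Phi(y)|\le\min\{\|\Phi\|_1,\|\Phi''\|y^{-2}\}$. By Fourier inversion,
$$
W_\Phi h(z):=\sum_{l\ge0}\Phi\Big(\frac lm\Big)h_{[l]}(z)=\frac1{2\pi}\int_\R\mathcal F\Phi(y)\,h(e^{iy/m}z)\,dy.
$$
Hence
\begin{equation}\label{eq:mult}
I(t,|\re W_\Phi h|)\lesssim(\|\Phi\|_1+\|\Phi''\|)\Lambda,\quad t<R.
\end{equation}

Fix an even smooth function $\phi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes off $[-2,2]$, and put $V=W_\phi h$. With $t=R^2$ and $a=m\log\frac1t\le8$, we have $V(\zeta)=W_\Phi h(t\zeta)$ for $\Phi(x)=\phi(x)e^{a|x|}$. So \eqref{eq:mult} gives \eqref{eq:tr1} for $r=1$, and subharmonicity gives it for $r<1$.

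Next, let $r$ be as in \eqref{eq:tr2}, $r<t<R$ and $a=m\log\frac tr$. Then $(h-V)(r\zeta)=W_\Phi h(t\zeta)$ for $\Phi(x)=(1-\phi(x))e^{-a|x|}$. If $a\ge\frac12$, then $\|\Phi\|_1+\|\Phi''\|\lesssim e^{-a/2}$. Since
$$
\lim_{t\to R}a\ge m(R-r)\ge\frac{1-r}{2(1-R)}\ge1,
$$
the estimate \eqref{eq:tr2} follows from \eqref{eq:mult}.
\end{proof}

The next lemma extracts the doubling property from the obstruction in Lemma~\ref{le:hyper}(iii). Extend $\om$ by zero outside $(0,1)$, and for $a>0$ and $m\in\N$ set
\begin{align*}
D(a,m)&=\frac1{m^{np}a^{mp}}\min\Big\{\int_0^ar^{mp}\om(r)\,dr,\ \int_{ae^{1/m}}^\infty r^{mp}\om(r)\,dr\Big\},\\
W(a)&=\int_a^\infty\Big(\log\frac ra\Big)^{np}\om(r)\,dr.
\end{align*}

\begin{lemma}\label{le:weight}
Let $\om$ be a radial weight and $0<p<\infty$. If there are $C$ and $a_0\in[\frac12,1)$ such that $D(a,m)\le CW(a)$ for all $a_0\le a<1$ and $m\in\N$, then $\om\in\DD$.
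\end{lemma}

\begin{proof}
Replacing $\om$ by zero on $(0,a_0)$ preserves the hypothesis and does not affect the conclusion. After this change the hypothesis holds for all $a>0$. Let $\om_x=\int_0^1r^x\om(r)\,dr$, let $\pi_x$ be the probability measure $r^x\om(r)\,dr/\om_x$, and denote by $\EE_x$ the corresponding expectation. Consider the bounded random variable $Y=\log r$ and an independent copy $Y'$.

For $x=mp$ and $a=e^y$, the hypothesis reads
$$
\min\big\{\pi_x(Y\le y),\ \pi_x(Y\ge y+\tfrac1m)\big\}\le C\,\EE_x\,\kappa\big(m(Y-y)\big),\quad y\in\R,
$$
where $\kappa(t)=t_+^{np}e^{-pt}$. The minimum dominates the product, and $\kappa\in L^1(\R)$. Integrating in $y$, we get $\EE_x(Y'-Y-\frac1m)_+\lesssim\frac1m$, and so $\EE_x|Y-Y'|\lesssim\frac1m$. Since $\pi_x\le a_0^{-p}\pi_{mp}$ for $mp\le x\le(m+1)p$, there is $C_1>0$ such that
\begin{equation}\label{eq:conc}
\EE_x|Y-\mu(x)|\le\frac{C_1}x,\quad x\ge p,\qquad\text{where }\mu(x)=\EE_xY.
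\end{equation}

Let $S_x$ be the event $|Y-\mu(x)|\le4C_1/x$. Then $\pi_x(S_x)\ge\frac34$. For any fixed event $S$, \eqref{eq:conc} also gives
$$
\Big|\frac d{dx}\pi_x(S)\Big|=\big|\EE_x[(Y-\mu(x))1_S]\big|\le\frac{C_1}x.
$$
With $\theta=e^{1/(4C_1)}$ it follows that $\pi_{\theta x}(S_x)\ge\frac12$. Thus $S_x$ meets $S_{\theta x}$, and $|\mu(\theta x)-\mu(x)|\le8C_1/x$. Because $\omg>0$, we have $\mu(x)\to0$ as $x\to\infty$. Summing a geometric series, we find $C_2$ such that $-\mu(x)\le C_2/x$ for $x\ge p$.

As $Y\le0$, Markov's inequality now gives $\om_x\le2\,\omg(e^{-2C_2/x})$. Given $r$ close to $1$, choose $x\ge p$ with $e^{-2C_2/x}=\frac{1+r}2$. Then $r^x\ge(\frac{1+r}2)^{3x}=e^{-6C_2}$, and
$$
\omg(r)\le r^{-x}\om_x\le2e^{6C_2}\,\omg\Big(\frac{1+r}2\Big).
$$
Therefore $\om\in\DD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:doubling}]
Assume (iii), and let $X$ satisfy \eqref{eq:J}. Take $k$ larger than the doubling constant of $\om$, put $R_0=\frac12$, and choose $R_j$ with $\omg(R_j)=k^{-j}\omg(R_0)$. Then $\omg(R_{j+1})<\omg(\frac{1+R_j}2)$, so
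\begin{equation}\label{eq:lac}
1-R_{j+1}\le\tfrac12(1-R_j).
\end{equation}
Let $N_j=N(R_{j+1},X)$. By \eqref{eq:discrete}, $\{k^{-j/p}N_j\}\in\ell^p$. Take $f_j$ and $h_j$ as in \eqref{eq:local}, and let $V_j$ be the polynomial that Lemma~\ref{le:trunc} assigns to $h_j$ and $R_j$. By \eqref{eq:tr2} and \eqref{eq:lac},
$$
I(R_{J-1},|\re(V_j-h_j)|)\lesssim N_j\exp(-2^{j-J-1}),\quad j\ge J\ge1.
$$
The right-hand side is summable in $j$, and $V_j-h_j$ vanishes at the origin. So $\sum_{j\ge J}(V_j-h_j)$ converges locally uniformly in $\B_{R_{J-1}}$. Since $f_J=f_{J+1}e^{h_J}$, the formulas
$$
f=f_J\exp\Big(\sum_{j<J}V_j+\sum_{j\ge J}(V_j-h_j)\Big)\quad\text{in }\B_{R_{J-1}},\quad J\ge1,
$$
are consistent and define $f\in\Hol(\B)$ with $Z(f)=X$. By \eqref{eq:local} and \eqref{eq:tr1},
$$
k^{-J/p}\,T(R_{J-1},f)\lesssim\sum_{j=0}^\infty c_{j-J}\,k^{-j/p}N_j,
$$
where $c_l=k^{l/p}$ for $l<0$ and $c_l=k^{l/p}\exp(-2^{l-1})$ for $l\ge0$. The sequence $\{c_l\}$ belongs to $\ell^{\min\{1,p\}}(\mathbb Z)$, so the left-hand side belongs to $\ell^p$. By \eqref{eq:discrete}, $f\in\Nev$. This proves (i).

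If (i) holds and the meromorphic function $f$ satisfies \eqref{eq:T}, take $g\in\Nev$ with $Z(g)=X_f$. Then $g$ and $fg$ are locally relatively prime, and $fg\in\Nev$ by \eqref{eq:quot}. So (ii) holds.

Finally, assume (ii) and suppose that $\om\notin\DD$. Note that $W>0$ on $(0,1)$ and $W(a)\to0$ as $a\to1$. By Lemma~\ref{le:weight}, there are $\frac12\le a_1<a_2<\cdots$ tending to $1$ and $m_i\in\N$ such that
$$
W(a_i)\le2^{-i},\qquad D(a_i,m_i)\ge4^iW(a_i).
$$
Choose $\nu_i\in\N$ with $2^{-i}\le\nu_i^pW(a_i)\le2^{p-i}$, and define $X$ by \eqref{eq:hyper}. By Lemma~\ref{le:hyper}(i), $N(r,X)$ is bounded by a series whose terms have geometrically decreasing quasinorms in $L^p(\om\,dr)$. So $X$ satisfies \eqref{eq:J}. Applying (ii) to the function in Lemma~\ref{le:hyper}(ii), we obtain $g\in\Nev$ with $Z(g)=X$, and we may assume that $g(0)=1$. But then Lemma~\ref{le:hyper}(iii) yields
$$
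\int_0^1T(r,g)^p\om(r)\,dr\gtrsim\nu_i^pD(a_i,m_i)\ge2^i,\quad i\in\N,
$$
which is impossible.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:rapid}}

The following result replaces Lemma~\ref{le:trunc}. The approximating function may have zeros. In exchange, the error is exponentially small in $\Lambda$, while the characteristic is linear in $\Lambda$ and grows only polynomially outside $\B_R$.

\begin{proposition}\label{pr:runge}
Let $\frac12\le\rho<R<1$ and $\Lambda\ge1$. Let $h\in\Hol(\B_R)$ satisfy $h(0)=0$ and $I(t,|\re h|)\le\Lambda$ for $t<R$. Then there is $G\in\Hol(\B)$ such that $G(0)=1$,
\begin{equation}\label{eq:ru1}
I(\rho,|Ge^{-h}-1|)\le e^{-\Lambda},
\end{equation}
and
\begin{equation}\label{eq:ru2}
T(r,G)\lesssim\Lambda\Big(\frac{r-\rho}{R-\rho}\Big)^K,\quad R\le r<1.
\end{equation}
\end{proposition}

\begin{proof}
Define $\lambda\ge\frac12$ and $0<\delta\le\frac13$ by
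$$
\lambda^2=\frac{5\rho^2+R^2}6,\qquad\lambda^2\delta=\frac{R^2-\rho^2}6,
$$
and replace $h(z)$ by $h(\lambda z)$. In terms of $s=|z|^2-1$, the spheres of radii $\rho$ and $R$ become $\{s=-\delta\}$ and $\{s=5\delta\}$, and the unit ball becomes a subset of $\{s<3\}$. We work in the new variable and write $M(x,u)=I(\sqrt{1+x},u)$.

\smallskip
{\bf Step 1. The weight.}
Let $v=\re h$, $\tau=\sqrt{1+4\delta}$, and $\Psi=\delta^{-K}\Psi_u$ with $u(\zeta)=|v(\tau\zeta)|+\Lambda$. By \eqref{eq:Qmean},
\begin{equation}\label{eq:Psi}
M(x,\Psi)\le2\Lambda\Big(\frac x\delta\Big)^K\ \text{ for }x\ge0,\qquad
\Psi\ge2^{-n}\Lambda\ \text{ on }\{\delta\le s\le3\delta\}.
\end{equation}
We claim that
\begin{equation}\label{eq:vest}
|v|\lesssim\Psi,\quad|\partial_\xi v|\lesssim\Psi\,\|\xi\|_z\qquad\text{on }\Sigma=\{2\delta\le s\le3\delta\}.
\end{equation}
Indeed, with $B=\tau-\langle z,\zeta\rangle$,
$$
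v(z)=\int_\Sp P_\tau(z,\zeta)v(\tau\zeta)\,d\sigma(\zeta),\qquad
P_\tau(z,\zeta)=\frac{(\tau^2-|z|^2)^n}{|B|^{2n}}.
$$
On $\Sigma$ we have $\delta\le\tau^2-|z|^2\le s$ and $2\tau\re B\ge|z-\tau\zeta|^2+\delta$. Hence $|B|\gtrsim\delta$ and $|B|\gtrsim\sqrt\delta\,|z-\tau\zeta|$. Since $|A-B|\le5\delta$, we get $|A|\lesssim|B|$, and so $P_\tau\lesssim Q$. Moreover, $|\langle\xi,\zeta\rangle|\le|\langle\xi,z\rangle|+|\xi||z-\tau\zeta|$, and therefore
$$
\frac{|\partial_\xi P_\tau|}{P_\tau}\le\frac{n|\langle\xi,z\rangle|}{\tau^2-|z|^2}+\frac{n|\langle\xi,\zeta\rangle|}{|B|}
\lesssim\frac{|\langle\xi,z\rangle|}\delta+\frac{|\xi|}{\sqrt\delta}\lesssim\|\xi\|_z.
$$
This proves \eqref{eq:vest}.

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_1=\chi(s/\delta)$ and $\chi_2=\chi(s/\delta-1)$. On $\{\delta\le s\le3\delta\}$,
\begin{equation}\label{eq:chi}
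|\partial_\xi\chi_i|\lesssim\|\xi\|_z,\qquad|L_\xi\chi_i|\lesssim\|\xi\|_z^2,\qquad i=1,2.
\end{equation}
The function $\chi_2v$, extended by zero, is smooth in $\C^n$ and pluriharmonic off $\Sigma$. On $\Sigma$, by \eqref{eq:vest} and \eqref{eq:chi},
$$
|L_\xi(\chi_2v)|\le|v||L_\xi\chi_2|+2|\partial_\xi\chi_2||\partial_\xi v|\le C_1\Psi\|\xi\|_z^2
$$
with $C_1=C_1(n)$. Let $b\ge C_1+1$ be a constant, to be fixed below, and set
$$
w=\chi_2v+b\Psi.
$$
By Lemma~\ref{le:psh}, $w$ is a plurisubharmonic function of class $C^2$ in $\C^n$, and $w=v$ on $\{s\le0\}$. By \eqref{eq:Psi},
\begin{equation}\label{eq:w}
w\ge v+2^{-n}b\Lambda,\quad L_\xi w\ge2^{-n}\|\xi\|_z^2\qquad\text{on }\Sigma'=\{\delta\le s\le2\delta\}.
\end{equation}

\smallskip
{\bf Step 2. The correction.}
The form $\alpha=\bar\partial(\chi_1e^h)=e^h\bar\partial\chi_1$ is supported in $\Sigma'$. By \eqref{eq:chi} and \eqref{eq:w}, Theorem~\ref{th:Hor} applies with $\varphi=2w+|z|^2$ and $H=C(n)e^{2v}1_{\Sigma'}$. The volume of $\Sigma'$ is at most a constant times $\delta$. So we obtain a solution of $\bar\partial U=\alpha$ in $\B_3$ with
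$$
\int_{\B_3}|U|^2e^{-2w}\,dV\le C(n)\,\delta\exp(-2^{1-n}b\Lambda),
$$
where $C(n)$ does not depend on $b$. Since $\Lambda\ge1$, we can fix $b=b(n)$ so large that, in polar coordinates,
\begin{equation}\label{eq:L2}
\int_{-\delta}^4M(x,|U|^2e^{-2w})\,dx\le\frac\delta{16}\,e^{-2\Lambda}.
\end{equation}
The function $F=\chi_1e^h-U$ is holomorphic in $\B_3$.

\smallskip
{\bf Step 3. The estimates.}
In $\{s<0\}$ the holomorphic function $Fe^{-h}-1$ has modulus $|U|e^{-w}$. Its quadratic means are nondecreasing, so \eqref{eq:L2} gives
$$
|F(0)-1|\le M(-\delta,|Fe^{-h}-1|)\le\tfrac14e^{-\Lambda}.
$$
Thus $|F(0)|\ge\frac12$, and $G=F/F(0)$ satisfies \eqref{eq:ru1}.

Next, $\chi_1e^v\le e^{|\chi_2v|}$ and $\log^+|U|\le|w|+|U|^2e^{-2w}$. Hence
$$
\log^+|G|\le\log4+2|\chi_2v|+b\Psi+|U|^2e^{-2w}.
$$
For $5\delta\le x\le3$, monotonicity of the means together with \eqref{eq:Psi} and \eqref{eq:L2} gives
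$$
M(x,\log^+|G|)\le\frac1\delta\int_x^{x+\delta}M(y,\log^+|G|)\,dy\lesssim\Lambda\Big(\frac x\delta\Big)^K.
$$
A radius $r\in[R,1)$ in the original variable corresponds to $x=r^2/\lambda^2-1$, and
$$
\frac x\delta\le6\,\frac{r^2-\rho^2}{R^2-\rho^2}\le12\,\frac{r-\rho}{R-\rho}.
$$
This proves \eqref{eq:ru2}.
\end{proof}

We now glue the local solutions. The intervals $(\rho_j,R_j)$ below are allowed to overlap.

\begin{proposition}\label{pr:glue}
Let $X$ be a divisor in $\B$. Let $R_0<R_1<\cdots<1$ and $\frac12\le\rho_j<R_j$ with $\rho_j\to1$, and put $\Lambda_j=j+1+N(R_{j+1},X)$. Then there is $g\in\Hol(\B)$ with $g(0)=1$ and $Z(g)\ge X$ such that
\begin{equation}\label{eq:glue}
T(r,g)\lesssim\sum_{j=0}^{J-1}\Lambda_j\Big(\frac{r-\rho_j}{R_j-\rho_j}\Big)^K
\end{equation}
whenever $J\ge1$ and $R_{J-1}\le r\le\inf_{j\ge J}\rho_j$.
\end{proposition}

\begin{proof}
Take $f_j$ and $h_j$ as in \eqref{eq:local}. Apply Proposition~\ref{pr:runge} to $h_j$, with radii $\rho_j<R_j$ and $\Lambda=2C_0\Lambda_j$. Call the resulting function $G_j$, and let $q_j=G_je^{-h_j}$. Then $q_j(0)=1$ and
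\begin{equation}\label{eq:qj}
T(r,q_j)\le I(r,|q_j-1|)\le e^{-j-1},\quad r\le\rho_j.
\end{equation}
The functions $g_l=f_lG_0\cdots G_{l-1}\in\Hol(\B_{R_l})$ satisfy
\begin{equation}\label{eq:gl}
g_l=f_J\prod_{j<J}G_j\prod_{J\le j<l}q_j\quad\text{in }\B_{R_J},\quad l\ge J.
\end{equation}
By \eqref{eq:qj} and subharmonicity, $|q_j-1|=O(e^{-j})$ as $j\to\infty$, uniformly on compact subsets of $\B$. So $g_l$ converges locally uniformly to a function $g\in\Hol(\B)$ with $g(0)=1$. By \eqref{eq:gl}, $g/f_J$ is holomorphic in $\B_{R_J}$ for every $J$, that is, $Z(g)\ge X$. For $r$ as in the statement, \eqref{eq:local}, \eqref{eq:qj} and \eqref{eq:gl} give
$$
T(r,g)\le C_0N(R_J,X)+1+\sum_{j<J}T(r,G_j).
$$
The first two terms add up to at most $C_0\Lambda_{J-1}$, so \eqref{eq:glue} follows from \eqref{eq:ru2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Statement (ii) follows from (i), applied to $X_f$, and \eqref{eq:quot}. In proving (i) we may assume, by Theorem~\ref{th:HS}, that $N(r)=N(r,X)$ is unbounded. Choose $R_0\ge\frac34$ with $N(R_0)\ge1$, and then $R_j$ with $N(R_j)=2^jN(R_0)$. Let
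$$
d_l=R_{l+1}-R_l,\qquad\theta=2^{-1/(2K)},\qquad\e=\eta(1-\theta),
$$
and define
$$
\delta_j=\e\sum_{l\ge j}\theta^{l-j}d_l,\qquad\rho_j=R_j-\delta_j,\qquad E=\bigcup_{j\ge0}(\rho_j,R_j).
$$
Since $0<\delta_j\le1-R_j$, we have $\rho_j\ge\frac12$ and $\rho_j\to1$. Let $g$ be the function given by Proposition~\ref{pr:glue}.

Fix $r\in[0,1)$, and let $J$ be the first index with $R_J>r$. Then
$$
|E\cap(r,1)|\le\sum_{j\ge J}\delta_j\le\frac\e{1-\theta}\sum_{l\ge J}d_l\le\eta(1-r),
$$
which is \eqref{eq:E}. Suppose now that $r\ge R_0$ and $r\notin E$. Then $J\ge1$ and $R_{J-1}\le r\le\rho_j$ for all $j\ge J$. For $j<J$,
$$
r-\rho_j\le\delta_j+\sum_{l=j}^{J-1}d_l\le\frac2\e\,\theta^{j-J}\delta_j.
$$
As $\Lambda_j\le2^{j+2}N(R_0)$, it follows from \eqref{eq:glue} that
$$
T(r,g)\lesssim\e^{-K}N(R_0)\sum_{j<J}2^j\,2^{(J-j)/2}\lesssim\e^{-K}N(R_{J-1})\lesssim\eta^{-K}N(r),
$$
with constants depending only on $n$. Since $T(r,g)$ is bounded for $r\le R_0$, this proves (i).

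\smallskip
It remains to prove the last assertion. Define $X$ by \eqref{eq:hyper} with $a_i=1-2^{-i}$ and
$$
\nu_i=i\,4^{ni}S_i,\qquad S_i=1+\nu_1+\dots+\nu_{i-1}.
$$
By Lemma~\ref{le:hyper}(i),
$$
1+N(a_i,X)\lesssim S_i,\qquad1+N(a_{i+1},X)\lesssim2^{-ni}\nu_i.
$$
Suppose that $g\in\Hol(\B)$, $g\not\equiv0$, $Z(g)\ge X$, and $T(r,g)\lesssim1+N(r,X)$ outside a set $E$ with $|E\cap(r,1)|=o(1-r)$.

For large $i$ there is $t_i\in[a_i+2^{-i-2},a_{i+1}]\setminus E$. Majorizing $\log^+|g|$ by its Poisson--Szeg\H{o} integral in $\B_{t_i}$, we get
$$
\log|g(z)|\le\Big(\frac{t_i+|z|}{t_i-|z|}\Big)^nT(t_i,g)\le\beta\nu_i,\quad|z|\le a_i+2^{-i-3},
$$
with $\beta>0$ independent of $i$. Let $e_1=(1,0,\dots,0)$. The function $g$ vanishes to order at least $\nu_i$ at $a_ie_1$. So, with $c=e^{-\beta-4}$, the Schwarz lemma gives
$$
\log|g(z)|\le\nu_i\big(\beta+\log(2^{i+3}|z-a_ie_1|)\big)\le-\nu_i,\quad|z-a_ie_1|\le2c\,2^{-i}.
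$$
For large $i$ there is also $r_i\in[a_i-c2^{-i},a_i]\setminus E$. The last estimate applies to $z=r_i\zeta$ whenever $|\zeta-e_1|\le c2^{-i}$. These $\zeta\in\Sp$ form a set of measure at least $c'4^{-ni}$, with $c'>0$ independent of $i$. Therefore
$$
I(r_i,\log|g|)\le T(r_i,g)-c'4^{-ni}\nu_i\le(C-c'i)S_i\to-\infty.
$$
This contradicts the monotonicity of $I(r,\log|g|)$. So the strengthened form of (i) fails for $X$. The strengthened form of (ii) fails for the function $f$ of Lemma~\ref{le:hyper}(ii), because $f=h/g$ forces $Z(g)\ge X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rapid}]
By \eqref{eq:quot}, it suffices to prove the statement on divisors. Let $X$ satisfy \eqref{eq:J}. Choose $\rho_0\ge\frac12$ such that $\log\omg$ is concave on $[\rho_0,1)$, and then $\rho_j$ with $\omg(\rho_j)=2^{-j}\omg(\rho_0)$. By concavity, the gaps $\rho_{j+1}-\rho_j$ are nonincreasing. Proposition~\ref{pr:glue}, with $R_j=\rho_{j+1}$ and $r=\rho_J$, gives a function $g$ such that
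$$
T(\rho_J,g)\lesssim\sum_{j<J}\Lambda_j(J-j)^K\lesssim\max_{j<J}\,\Lambda_j\,2^{(J-j)/(2p)},\quad J\ge1.
$$
Here $\Lambda_j=j+1+N(\rho_{j+2},X)$, so $\sum_j2^{-j}\Lambda_j^p<\infty$ by \eqref{eq:discrete}. Consequently
$$
\sum_{J\ge1}2^{-J}T(\rho_J,g)^p\lesssim\sum_{j\ge0}2^{-j}\Lambda_j^p\sum_{J>j}2^{-(J-j)/2}<\infty,
$$
and $g\in\Nev$ by \eqref{eq:discrete}.
\end{proof}

We leave two questions open. The first is to describe all the radial weights for which the conclusion of Theorem~\ref{th:rapid} holds. The second is to extend Theorem~\ref{th:main} to strictly pseudoconvex domains, where Theorem~\ref{th:HS} has a counterpart but Lemma~\ref{le:psh} needs a substitute.

\end{document}
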